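# Zero diagonals and sums of projections in simple C\*-algebras of real rank zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a simple non-elementary C\*-algebra with real rank zero and strict comparison of projections. We determine which elements of $A$ are linear combinations, positive combinations, and finite sums of projections. No assumption is made on the trace simplex, the stable rank, or separability. The main tool is a zero-diagonal theorem: when $A$ is unital, any finitely many trace-zero elements have exactly zero diagonal with respect to one finite partition of the unit. In particular, every self-adjoint trace-zero element is a single self-commutator. We also show that in every purely infinite simple C\*-algebra, each positive element of norm greater than one is a finite sum of projections.

## 1. Introduction

Let $A$ be a simple C\*-algebra of real rank zero. Fix a nonzero projection $p_0\in A$, taking $p_0=1$ if $A$ is unital. Let $T$ be the set of tracial states of $p_0Ap_0$, each extended to a lower semicontinuous trace on $A\otimes\mathcal K$. Write
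$$\hat a(\tau)=\tau(a),\qquad \operatorname{rk}_\tau(a)=\lim_n\tau(|a|^{1/n}).$$
Thus $\operatorname{rk}_\tau(a)$ is the trace $\bar\tau(R_a)$ of the range projection of $a$. The function $\hat a$ is defined if $a\ge0$ or if all these ranks are finite. Let $G\subseteq\operatorname{Aff}(T)$ be the group generated by the functions $\hat p$, for projections $p\in A\otimes\mathcal K$. It is the image of $K_0(A)$.

Call $A$ **admissible** if it is simple, non-elementary and of real rank zero, $T\ne\emptyset$, and it has strict comparison of projections. The last condition means that $p\precsim q$ whenever $p,q\in A\otimes\mathcal K$ are projections with $\hat p<\hat q$ pointwise (compare [KNZ1, Lemma 2.4]). Elementary algebras are covered by classical matrix theory.

### Previous results

*Positive combinations.* Kaftal, Ng and Zhang [KNZ1, Theorem 6.1] treat admissible algebras that are separable, have stable rank one, and have **finitely many extremal traces**. There, $a\ge0$ is a linear combination of projections with positive coefficients if and only if $\operatorname{rk}_\tau(a)<\infty$ for all $\tau$. They show that this criterion fails with infinitely many extremal traces [KNZ1, Proposition 5.1]. I know of no characterization in that case.

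*Finite sums.* Fillmore [F] proved that a positive matrix is a sum of projections if and only if its trace is an integer at least its rank. Cao, Fang and Yao [CFY] proved the analogue for II$_1$ factors. For C\*-algebras the problem is posed in [KNZ3]. It is solved in [KNZ2] for purely infinite simple algebras with torsion $K_0$, and the case of $\mathcal O_\infty$ is left open in [KNZ3].

*Commutators.* In unital separable admissible algebras of stable rank one, trace-zero elements are sums of two commutators, and self-adjoint ones are sums of four self-commutators [KNZ1, Theorem 3.4]. Ng and Robert [NR] obtained bounded sums of commutators in pure C\*-algebras whose 2-quasitraces are traces. Cui and Ma [CM] recently obtained a single commutator in unital admissible algebras with a unique trace or with stable rank one. Single self-commutators are known in II$_1$ factors [WFY] and in the Jiang–Su algebra [B].

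### New results

**Theorem A.** Let $A$ be admissible.

1. An element $a\in A_+$ is a positive combination of projections if and only if
$$\operatorname{rk}_\tau(a)<\infty\ \text{ for all }\tau\in T\qquad\text{and}\qquad \hat a\in\operatorname{span}_{\mathbb R}G.$$
The least number of distinct coefficients needed is the least $r$ such that $\hat a$ lies in the real span of $r$ elements of $G$.
2. An element $a\in A$ is a linear combination of projections if and only if $\operatorname{rk}_\tau(a)<\infty$ for all $\tau$ and $\hat a\in\operatorname{span}_{\mathbb C}G$.

The group $G$ is dense in $\operatorname{Aff}(T)$. So the condition on $\hat a$ is automatic when there are finitely many extremal traces, and Theorem A contains [KNZ1, Theorem 6.1]. We deduce Theorem A from a finer result, in which all coefficients equal one.

**Theorem B.**

1. Let $A$ be admissible. Then $a\in A_+$ is a finite sum of projections if and only if the following hold:
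   - (i) $\hat a\in G$;
   - (ii) $\operatorname{rk}_\tau(a)\le\tau(a)$ for all $\tau\in T$;
   - (iii) if $0$ is not an accumulation point of the spectrum of $a$, then equality in (ii) holds for every $\tau$ or for none.
2. Let $A$ be purely infinite and simple. Then $a\in A_+$ is a finite sum of projections if and only if $a$ is a projection or $\|a\|>1$.

For example, a positive element $a$ of the irrational rotation algebra $A_\theta$ is a finite sum of projections exactly when $\operatorname{rk}_\tau(a)\le\tau(a)\in\mathbb Z+\theta\mathbb Z$. Part 2 settles the question about $\mathcal O_\infty$.

Both theorems rest on the next one, which Wen, Fang and Yao [WFY] proved for II$_1$ factors. "Trace zero" means annihilated by every tracial state.

**Theorem C.** Let $x_1,\dots,x_d$ be self-adjoint elements of a unital C\*-algebra $A$. Suppose that either

1. $A$ is admissible and each $x_k$ has trace zero, or
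2. $A$ is purely infinite and simple, and the real span of the $x_k$ contains no nonzero positive element.

Then there are finitely many orthogonal projections $p_i\in A$ with $\sum_ip_i=1$ and $p_ix_kp_i=0$ for all $i,k$.

**Corollary D.** Let $A$ be unital and admissible, and let $a_1,\dots,a_n\in A$ have trace zero.

1. There are a self-adjoint $h\in A$ with finite spectrum and $b_j\in A$ such that $a_j=[h,b_j]$ for all $j$.
2. Each self-adjoint $a_j$ is a single self-commutator $zz^*-z^*z$.
3. There are $N\ge1$ and a unitary $u$ with $u^N=1$ and $\sum_{l=1}^Nu^la_ju^{-l}=0$ for all $j$.

Part 1 strengthens the tracial theorem of [CM] by providing a common self-adjoint factor with finite spectrum, under weaker hypotheses. Part 2 reduces the four self-commutators of [KNZ1] to one.

To prove Theorem C we reserve a corner on which the tuple equals a fixed scalar model. We make the diagonal exactly zero on all but a very small part of the complement. The reserved corner then absorbs the remainder.

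## 2. Preliminaries

We use the following standard facts [BP]. Real rank zero passes to hereditary subalgebras and to $A\otimes\mathcal K$. Self-adjoint elements are limits of self-adjoint elements with finite spectrum. Hereditary subalgebras have approximate units of projections. For $\operatorname{her}(a)=\overline{aAa}$, with $a\ge0$, this approximate unit can be taken to be an increasing sequence $(p_n)$, and then $\operatorname{rk}_\tau(a)=\sup_n\tau(p_n)$. Rank is subadditive.

For a nonzero projection $P$, the tracial states of $P(A\otimes\mathcal K)P$ are the functionals $\tau/\tau(P)$ with $\tau\in T$. So these corners are admissible when $A$ is. Each $\tau\in T$ is faithful, and hence $\min_T\hat P>0$.

A purely infinite simple algebra has real rank zero and $T=\emptyset$. In it, every projection is equivalent to a proper subprojection of any nonzero projection.

Zhang's halving theorem [Z] says the following. In a simple non-elementary algebra of real rank zero, for every projection $p$ and every $n$ there are projections $q,r$ with
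$$[p]=2^n[q]+[r],\qquad r\precsim q. \tag{2.1}$$

**Lemma 2.1.** Let $A$ be unital and admissible. Then $G$ is dense in $\operatorname{Aff}(T)$. Every $f\in\operatorname{Aff}(T)$ with $0\le f\le1$ is a uniform limit of functions $\hat e$, with $e\in A$ a nonzero projection.

*Proof.* The functions $\hat a$ with $a=a^*$ are dense in $\operatorname{Aff}(T)$. Hence so are the real combinations of the $\hat p$, for projections $p\in A$. In (2.1) we have $\|\hat q-2^{-n}\hat p\|\le4^{-n}$. So $\lfloor2^n\lambda\rfloor\hat q\to\lambda\hat p$ for each real $\lambda$, and $G$ is dense.

For the second claim, approximate $f$ by a function $\hat P-\hat Q$ with values in $(0,1)$. By comparison we may assume $Q\le P$. Then $P-Q$ is nonzero and $P-Q\precsim1$. ∎

**Lemma 2.2.** There is a universal constant $C\ge1$ with the following property. Let $B$ be unital, and either admissible or purely infinite and simple. Then every self-adjoint trace-zero $y\in B$ has the form
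$$y=\sum_{j=1}^{28}(u_jh_ju_j^*-h_j),$$
with $u_j$ unitary, $h_j=h_j^*$ and $\|h_j\|\le C\|y\|$.

*Proof.* We use [NR, Theorem 1.1]. It applies when the Cuntz semigroup is almost unperforated and almost divisible, and all lower semicontinuous 2-quasitraces are traces. It says that each element $y$ annihilated by all bounded traces equals $\sum_{i=1}^7[a_i,b_i]$, where $\|a_i\|\|b_i\|\le C\|y\|$ and $C$ is universal.

In the purely infinite case the Cuntz semigroup is $\{0,\infty\}$, and the hypotheses hold.

Let $B$ be admissible. Suppose nonzero $a,b\in(B\otimes\mathcal K)_+$ satisfy $\operatorname{rk}_\tau(a)\le(1-\gamma)\operatorname{rk}_\tau(b)$ on $T$, for some $\gamma\in(0,1)$. Take increasing approximate units of projections $(p_n)$ and $(q_m)$ for $\operatorname{her}(a)$ and $\operatorname{her}(b)$. By compactness of $T$, each $\hat p_n$ is strictly below some $\hat q_m$. Hence $[a]=\sup_n[p_n]\le[b]$ in the Cuntz semigroup. So $B$ has strict comparison of positive elements by traces. By [NR, Section 3], this implies almost unperforation, and that 2-quasitraces are traces.

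For a nonzero projection $p$, Lemma 2.1 in the corner of $p$ gives $q$ with $\hat p/(n+1)<\hat q<\hat p/n$. Thus $n[q]\le[p]\le(n+1)[q]$. Every Cuntz class is an increasing supremum of classes of projections, so almost divisibility follows.

Now normalize so that $\|a_i\|\le1$ and $\|b_i\|\le C\|y\|$. Write each $a_i$ as half the sum of four unitaries, use $[u,b]=u(bu)u^*-bu$, and take real parts. ∎

### Terminology

A *tuple* is a $d$-tuple $x=(x_1,\dots,x_d)$ of self-adjoint elements. Operations on tuples are performed coordinatewise. For $\xi\in\mathbb R^d$, with Euclidean norm $|\xi|$, put
$$\xi\cdot x=\sum_k\xi_kx_k,\qquad \|x\|=\sup_{|\xi|\le1}\|\xi\cdot x\|.$$
A *scalar tuple* is a tuple in some $M_m=M_m(\mathbb C)$.

A projection $p$ is *null* for $x$ if $pxp=0$. It is *hollow* for $x$ if it is a finite orthogonal sum of null projections. We call $x$ hollow if $1$ is hollow for $x$.

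A *frame* with *source* $e$, a nonzero projection, is a row $V=(v_1,\dots,v_m)$ in $A$ with $v_i^*v_j=\delta_{ij}e$. Its *range* is $R=VV^*$. The map $b\mapsto V^*bV$ is an isomorphism $RAR\to M_m(eAe)$.

Given $x$ and a scalar tuple $X$, we call $V$ an *$\varepsilon$-copy* of $X$ if $\|V^*xV-X\otimes e\|<\varepsilon$. It is an *exact copy* if $V^*xV=X\otimes e$. If $V$ is an $\varepsilon$-copy of $X$ and $U$ is a scalar unitary, then $VU$ is an $\varepsilon$-copy of $U^*XU$ with the same range. Subrows of $V$ are $\varepsilon$-copies of principal submatrices of $X$.

We often use that conjugating a diagonal matrix by the Fourier matrix replaces each diagonal entry by the average of the diagonal entries.

## 3. An absorbing model

Put $S=\operatorname{diag}(55,55,-1,\dots,-1)\in M_{112}$, so that $\operatorname{Tr}S=0$.

**Lemma 3.1.** Let $B$ and $y$ be as in Lemma 2.2, with $\|y\|\le1/C$. Then $S\otimes1+e_{11}\otimes y$ is hollow in $M_{112}(B)$.

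*Proof.* We use the $2\times2$ construction behind Fillmore's description of sums of two projections [F]. For a self-adjoint contraction $h$, put
$$W(h)=\frac1{\sqrt2}\begin{pmatrix}(1+h)^{1/2}&(1+h)^{1/2}\\(1-h)^{1/2}&-(1-h)^{1/2}\end{pmatrix}.$$
Then $W(h)W(h)^*=\operatorname{diag}(1+h,1-h)$, the diagonal entries of $W(h)^*W(h)$ equal $1$, and $W(0)$ is unitary.

Take $u_j,h_j$ from Lemma 2.2. For $t\in[0,1]$, let $W_t$ be the $2\times112$ matrix formed by placing side by side the 56 blocks
$$\operatorname{diag}(u_j,1)\,W(th_j),\qquad W(-th_j)\qquad(1\le j\le28).$$
Then $W_tW_t^*=\operatorname{diag}(56+ty,56)$, which is invertible. All diagonal entries of $W_t^*W_t$ equal $1$.

Consider the continuous path of coisometries $Z_t=(W_tW_t^*)^{-1/2}W_t$. The matrix $Z_0$ is $56^{-1/2}(1_2,\dots,1_2)$ times a block diagonal unitary, so $1-Z_0^*Z_0\sim1_{110}$. Homotopic projections are equivalent, so $1-Z_1^*Z_1\sim1_{110}$. Hence $Z_1$ forms the first two rows of a unitary $U\in M_{112}(B)$. Then
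$$U^*\operatorname{diag}(56+y,56,0,\dots,0)\,U=W_1^*W_1.$$
Subtracting the identity shows that $U^*(S\otimes1+e_{11}\otimes y)U$ has zero diagonal. ∎

For $1\le n<m$, let $\mathcal D=M_n\oplus\mathbb C^{m-n}\subseteq M_m$. Let $E$ be the block diagonal expectation onto $\mathcal D$, and also its amplification to $M_m(B)$.

The *head* of a scalar tuple $X$ in $M_m$ is its upper left $n\times n$ corner. Call $X$ *$n$-rigid* if:

- $(X_k)_{ii}=0$ for all $k$ and all $i>n$;
- whenever $D_1,\dots,D_d\in\mathcal D$ are self-adjoint and $\sum_k[D_k,X_k]=0$, every $D_k$ is a multiple of the identity.

**Lemma 3.2.** Let $X$ be $n$-rigid with head $H$, and let $J_1,\dots,J_d\in M_n$ be self-adjoint with nonzero traces. For every $\eta>0$ there is $\varepsilon>0$ with the following property. Let $B$ be any unital C\*-algebra, and let $x$ be a tuple in $M_m(B)$ with $\|x-X\otimes1\|<\varepsilon$. Then there are a unitary $u\in M_m(B)$ and self-adjoint $y_k\in B$ such that $\|u-1\|<\eta$, $\|y_k\|<\eta$, and
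$$E(u^*x_ku)=(H_k\otimes1+J_k\otimes y_k)\oplus0\qquad(1\le k\le d).$$

*Proof.* Regard $J_k$ as an element of $M_m$. Define a real linear map
$$\Lambda:(M_m)_{sa}\oplus\mathbb R^d\oplus(\ker E)_{sa}^d\to(M_m)_{sa}^d,\qquad\Lambda(h,y,w)=\big(i[h,X_k]+y_kJ_k+w_k\big)_k.$$
Let $(D_k)$ be orthogonal to its range for the trace inner product. Varying $w$ gives $D_k\in\mathcal D$. Varying $h$ gives $\sum_k[D_k,X_k]=0$, so each $D_k$ is scalar. Varying $y$ then gives $D_k=0$. Hence $\Lambda$ is onto.

Fix $B$. On the corresponding real Banach spaces with coefficients in $B$, consider the smooth map
$$(h,y,w)\longmapsto\big(e^{ih}(X_k\otimes1+J_k\otimes y_k+w_k)e^{-ih}\big)_k.$$
Since $M_m(B)_{sa}=(M_m)_{sa}\otimes_{\mathbb R}B_{sa}$, its derivative at $0$ is $\Lambda\otimes\mathrm{id}$. This has a bounded right inverse. By the inverse function theorem, each neighbourhood of $0$ is mapped onto a neighbourhood of $X\otimes1$. This proves the claim for $B$, with $u=e^{ih}$.

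It remains to see that $\varepsilon$ can be chosen independently of $B$. Otherwise there are counterexamples $(B_j,x^{(j)})$ with $\|x^{(j)}-X\otimes1\|\to0$. Apply the result for $B=\prod_jB_j$ to the tuple equal to $x^{(j)}$ in coordinate $j$ and to $X\otimes1$ elsewhere. For large $j$ this is a contradiction. ∎

**Lemma 3.3.** Let $H$ be a scalar tuple in $M_n$, let $L>\max(2d,dn)$ be prime, and put $m=n+L$. There are $n$-rigid tuples $X$ in $M_m$, with head $H$ and arbitrarily close to $H\oplus0$, which have the following property:

$(*)$ There are unitaries $U\in M_{m+1}$, arbitrarily close to $1$, such that $U^*(X\oplus0)U$ is $n$-rigid.

*Proof.* Let $Y_k$ be the adjacency matrix of the graph on $\mathbb Z/L=\{1,\dots,L\}$ with edges $\{i,i+k\}$. For $1\le k\le d$ these graphs are connected and have pairwise disjoint edge sets. Let $F_k$ be the $n\times L$ matrix with the identity in columns $(k-1)n+1,\dots,kn$ and zeros elsewhere. For small $c>0$ put
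$$X_k=\begin{pmatrix}H_k&cF_k\\cF_k^*&cY_k\end{pmatrix}.$$

Suppose $\sum_k[D_k,X_k]=0$, where $D_k=D_k'\oplus\operatorname{diag}(t_k(1),\dots,t_k(L))$. The entry at an edge $\{i,j\}$ of the $k$th graph gives $t_k(i)=t_k(j)$. So $t_k$ is constant, and after subtracting scalars we may assume $t_k=0$. The upper right block now gives $\sum_kD_k'F_k=0$. Hence every $D_k'=0$.

For $(*)$, let $U$ be a rotation through a small nonzero angle in the last two coordinates. The last column of each $F_k$ is zero, and the last $2\times2$ corner of $X_k\oplus0$ is zero. So the rotation only replaces vertex $L$ by two vertices, each joined with nonzero weights to the old neighbours of $L$. The graphs remain loopless, connected and edge-disjoint, and the same argument applies. ∎

**The model.** Given $d$ and $\delta>0$, put $n=112d$ and divide the diagonal of $M_n$ into $d$ blocks of size $112$. Let $H_k$ and $J_k$ equal $\kappa S$ and $\kappa e_{11}$, respectively, on the $k$th block, and zero elsewhere. For small $\kappa>0$, Lemma 3.3 gives an $n$-rigid tuple $X$ in some $M_m$, with head $H$, property $(*)$, and $\|X\|<\delta$. It has trace zero. We call such an $X$ a *model*.

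**Proposition 3.4 (absorption).** For each model $X$ there is an integer $N$ with the following property. Let $A$ be unital, and either admissible or purely infinite and simple. Let $x$ be a trace-zero tuple in $A$ with $\|x\|\le1$. Suppose $V$ is an exact copy of $X$ with source $e$, and that $s=1-VV^*$ satisfies $2N[s]\le[e]$. Then $x$ is hollow.

*Proof.* We first fix the constants.

*(a) There is $\varepsilon_0>0$ such that, for every $B$ as in Lemma 2.2, each trace-zero tuple in $M_m(B)$ within $\varepsilon_0$ of $X\otimes1$ is hollow.*

Apply Lemma 3.2 with $\eta=1/C$. Applying $\operatorname{Tr}\otimes\tau$ to its conclusion shows that each $y_k$ has trace zero. After conjugation by $u$, the last $m-n$ diagonal entries vanish. On the $k$th block of the head, the $k$th coordinate is $\kappa(S\otimes1+e_{11}\otimes y_k)$ and the other coordinates vanish. By Lemma 3.1, each of these blocks is hollow.

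*(b) There is $\varepsilon_1>0$ such that, for every unital $B$ and every tuple $z$ in $M_{m+1}(B)$ within $\varepsilon_1$ of $(X\oplus0)\otimes1$, some unitary $u$ with $\|u-1\|<\varepsilon_0/2$ satisfies $(u^*zu)_{m+1,m+1}=0$.*

Take $U$ from $(*)$ with $\|U-1\|<\varepsilon_0/4$. Apply Lemma 3.2 to $U^*zU$ and $U^*(X\oplus0)U$, with $\eta=\varepsilon_0/4$.

Choose $N\ge2$ with $2N^{-1/2}<\varepsilon_1$. If $s=0$, the proposition follows from (a). So assume $s\ne0$.

Choose partial isometries $a_1,\dots,a_{N-1},b_1,\dots,b_N$ with source $s$ and with mutually orthogonal ranges under $e$. Put $f=\sum_ja_ja_j^*$ and $\omega=e^{2\pi i/N}$. For $1\le l\le N$ define
$$t_l=N^{-1/2}\Big(s+\sum_{j=1}^{N-1}\omega^{jl}v_ma_j\Big),\qquad V_l=(v_1b_l,\dots,v_mb_l,t_l).$$
The $V_l$ are frames with source $s$ and mutually orthogonal ranges, and $\sum_lt_lt_l^*=s+v_mfv_m^*$.

Let $V_l'$ be obtained from $V_l$ by replacing $t_l$ with $t_l-N^{-1/2}s$. Since $b_l^*a_j=0$ and $(X_k)_{mm}=0$, we have
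$$V_l'^*xV_l'=(X\oplus0)\otimes s.$$
Both rows are contractions, and $\|V_l-V_l'\|=N^{-1/2}$. So $V_l$ is an $\varepsilon_1$-copy of $X\oplus0$.

Let $u_l\in M_{m+1}(sAs)$ be the unitary that (b) gives for $V_l^*xV_l$, and put
$$u=1+\sum_lV_l(u_l-1)V_l^*,\qquad x'=u^*xu.$$
The ranges of the $V_l$ are orthogonal, so $u$ is a unitary with $\|u-1\|<\varepsilon_0/2$. Hence $\|x'-x\|<\varepsilon_0$. Decompose
$$1=\sum_lt_lt_l^*+Q+R',\qquad Q=\sum_{i<m}v_ifv_i^*,\qquad R'=\sum_{i\le m}v_i(e-f)v_i^*.$$
We check that each part is hollow for $x'$.

- Each $t_lt_l^*$ is null for $x'$, because $uV_l=V_lu_l$.
- The projection $Q$ is orthogonal to the ranges of all the $V_l$, so $Qx'Q=QxQ$. The frame $(v_if)_{i<m}$ is therefore an exact copy, for $x'$, of $X$ with its last row and column deleted. That scalar tuple is hollow, by Fourier conjugation on each block of its head. So $Q$ is hollow for $x'$.
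- It follows that $R'x'R'$ has trace zero. The frame $(v_i(e-f))_{i\le m}$ has range $R'$ and is an $\varepsilon_0$-copy of $X$ for $x'$. By (a), $R'$ is hollow for $x'$.

Thus $x'$ is hollow, and so is $x$. ∎

## 4. Approximate copies

**Lemma 4.1.** Let $A$ be unital and admissible, $x$ a tuple in $A$, and $\varepsilon>0$. Let $q_1,\dots,q_M$ be nonzero orthogonal projections with $\hat q_1=\dots=\hat q_M$. There are finitely many frames $(v_1,\dots,v_M)$, with mutually orthogonal ranges, such that
$$v_iv_i^*\le q_i,\qquad\|v_j^*x_kv_i\|<\varepsilon\quad(i\ne j,\ 1\le k\le d),$$
and the part of $\sum_iq_i$ that they leave uncovered has trace less than $\varepsilon$ for every $\tau$.

*Proof.* Put $c=1/(dM+1)$. By Lemma 2.1, choose a projection $e$ with $\frac c2\hat q_1<\hat e<c\hat q_1$. Suppose $v_1,\dots,v_{j-1}$ have been chosen with source $e$, and put
$$b=\sum_{i<j}\sum_kq_jx_kv_iv_i^*x_kq_j.$$
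Choose a projection $g\in\operatorname{her}(b)$ with $\|(q_j-g)b(q_j-g)\|<\varepsilon^2$. Then $\tau(g)\le\operatorname{rk}_\tau(b)\le dM\tau(e)$, so $\tau(q_j-g)>\tau(e)$ for all $\tau$. By comparison there is $v_j$ with source $e$ and range under $q_j-g$. For $i<j$ it satisfies
$$\|v_j^*x_kv_i\|^2\le\|v_j^*bv_j\|<\varepsilon^2.$$

This produces one frame. The remainders $q_i-v_iv_i^*$ are nonzero and have equal trace functions, bounded by $(1-c/2)\hat q_1$. Repeat the construction on them finitely many times. ∎

**Lemma 4.2.** Let $T$ be a Choquet simplex. Let $\Pi$ be a polytope contained in the simplex $\Delta\subset\mathbb R^n$ of probability vectors. Every continuous affine map $F:T\to\Pi$ is a finite sum $F=\sum_\alpha g_\alpha t^\alpha$, where $t^\alpha\in\Pi$, $g_\alpha\in\operatorname{Aff}(T)_+$ and $\sum_\alpha g_\alpha=1$.

*Proof.* This is a standard consequence of the Riesz decomposition property of $\operatorname{Aff}(T)$ [Go, Chapter 11]. Start with the representation of $F$ by the vertices of $\Delta$. The polytope $\Pi$ is cut out of $\Delta$ by finitely many linear inequalities $\ell\ge0$, which we impose one at a time.

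Let $\alpha$ index the current points with $\ell(t^\alpha)>0$, and let $\beta$ index those with $\ell(t^\beta)<0$. Since $\ell\circ F\ge0$, Riesz decomposition gives $h_{\alpha\beta}\in\operatorname{Aff}(T)_+$ with
$$\sum_\alpha h_{\alpha\beta}=|\ell(t^\beta)|\,g_\beta,\qquad\sum_\beta h_{\alpha\beta}\le\ell(t^\alpha)\,g_\alpha.$$
Replace the terms $g_\beta t^\beta$ by the terms
$$h_{\alpha\beta}\Big(\frac{t^\alpha}{\ell(t^\alpha)}+\frac{t^\beta}{|\ell(t^\beta)|}\Big),$$
and decrease each $g_\alpha$ by $\sum_\beta h_{\alpha\beta}/\ell(t^\alpha)$. The sum is still $F$. After normalization, the new points lie in $\ker\ell$ and are convex combinations of old points. So the earlier inequalities are preserved.

At the end, summing the coordinates gives $\sum_\alpha g_\alpha=1$. ∎

**Proposition 4.3.** Let $A$ and $x$ satisfy one of the hypotheses of Theorem C. Assume that $x_1,\dots,x_d$ are linearly independent and $\|x\|\le1$. Then there is $\delta>0$ such that every trace-zero scalar tuple $X$ with $\|X\|<\delta$, of any size, has an $\varepsilon$-copy for every $\varepsilon>0$.

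If $A$ is admissible, there are moreover finitely many $\varepsilon$-copies of $X$ with orthogonal ranges whose sum $Q$ satisfies $\tau(1-Q)<\varepsilon$ for all $\tau$.

*Proof.* **Step 0: reduction to diagonal tuples.** Given $X$, put $Z_k=d\,X_k\otimes e_{kk}$, with $e_{kk}\in M_d$. These matrices commute and have trace zero, and $\|Z\|\le d\|X\|$. After Fourier conjugation in $M_d$, all $d$ diagonal blocks of $Z$ equal $X$. So the range of an $\varepsilon$-copy of $Z$ splits into the ranges of $d$ $\varepsilon$-copies of $X$.

The tuple $Z$ is simultaneously diagonalizable. It therefore suffices to find $\delta_0>0$ for which the conclusions hold whenever
$$X=\operatorname{diag}(\mu_1,\dots,\mu_m),\qquad\mu_l\in\mathbb R^d,\quad|\mu_l|\le\delta_0,\quad\sum_l\mu_l=0.$$
We then take $\delta=\delta_0/d$. Steps 1–3 treat the admissible case.

**Step 1: choice of $\delta_0$.** Fix $\tau_0\in T$ and write $\|b\|_2=\tau_0(b^*b)^{1/2}$. Define $c>0$ by $3c=\min_{|\xi|=1}\|\xi\cdot x\|_2$. Let $\xi_1,\dots,\xi_I$ be $c$-dense in the unit sphere. We choose nonzero orthogonal projections $r_i$ such that, for suitable signs,
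$$\tau_0(r_i)<c^2/(4I),\qquad\pm r_i(\xi_i\cdot x)r_i\ge2c\,r_i.$$
Given $r=r_1+\dots+r_{i-1}$, the element $z=(1-r)(\xi_i\cdot x)(1-r)$ satisfies
$$\|z\|\ge\|z\|_2\ge3c-2\tau_0(r)^{1/2}>2c.$$
So $(\pm z-2c)_+\ne0$ for one of the signs. Take for $r_i$ a nonzero projection of small trace in the hereditary subalgebra generated by this element.

Put $\beta=\min_{i,\tau}\tau(r_i)>0$ and $\delta_0=\beta c^2/4$.

**Step 2: a problem about probability vectors.** Let $\sigma\in(0,1)$ satisfy $d\sigma^2\le\beta c^2/2$. There is a partition of $1$ into nonzero projections $f_1,\dots,f_n$, refining $\{r_1,\dots,r_I,1-\sum_i r_i\}$, such that
$$\|f_jxf_j-\lambda_jf_j\|<\sigma,\qquad\text{where }\lambda_j=\tau_0(f_jx)/\tau_0(f_j)\in\mathbb R^d.$$
To obtain it, approximate the compression of $x_1$ to each piece by an element with finite spectrum, and refine by its spectral projections. Continue with $x_2,\dots,x_d$. Earlier estimates pass to subprojections.

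We have $|\lambda_j|\le1$. Also $|\xi\cdot\lambda_j|\ge c$ whenever $f_j\le r_i$ and $|\xi-\xi_i|\le c$.

Let $\Pi$ be the polytope of probability vectors $t\in\mathbb R^n$ such that
$$\Big|\sum_jt_j\lambda_{j,k}\Big|\le\sigma\quad(1\le k\le d),\qquad\sum_{j:\,f_j\le r_i}t_j\ge\beta\quad(1\le i\le I).$$
Since $x$ has trace zero, $(\tau(f_j))_j\in\Pi$ for every $\tau$. The tracial state space is a Choquet simplex, so Lemma 4.2 gives $\hat f_j=\sum_\alpha g_\alpha t_j^\alpha$ with $t^\alpha\in\Pi$.

For $t\in\Pi$, put
$$\bar\lambda=\sum_jt_j\lambda_j,\qquad \Sigma=\sum_jt_j(\lambda_j-\bar\lambda)(\lambda_j-\bar\lambda)^{\mathsf T}.$$
Then $|\bar\lambda|\le\sqrt d\,\sigma$, and $\langle\Sigma\xi,\xi\rangle\ge\beta c^2-d\sigma^2\ge2\delta_0$ for every unit vector $\xi$. Define
$$t_j^{\,l}=t_j\big(1+\langle\Sigma^{-1}\mu_l,\lambda_j-\bar\lambda\rangle\big).$$
The inner product has modulus at most $1$, so each $t^{\,l}$ is a probability vector. Moreover $\sum_jt_j^{\,l}\lambda_j=\bar\lambda+\mu_l$ and $\frac1m\sum_lt^{\,l}=t$.

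Apply this to each $t^\alpha$. Approximate the resulting vectors by rational probability vectors $(n_j^{\alpha,l}/N)_j$ with a common denominator $N$. Since $\min_T\hat f_j>0$, we can arrange that
$$\Big|\frac1N\sum_jn_j^{\alpha,l}\lambda_j-\mu_l\Big|<2\sqrt d\,\sigma,\qquad\frac{1-\sigma}{mN}\sum_{\alpha,l}n_j^{\alpha,l}g_\alpha<\hat f_j. \tag{4.1}$$

**Step 3: realization by projections.** By Lemma 2.1, choose nonzero projections $e_\alpha$ with $\hat e_\alpha$ so close to $(1-\sigma)g_\alpha/(mN)$ that
$$\sum_{\alpha,l}n_j^{\alpha,l}\hat e_\alpha<\hat f_j,\qquad mN\sum_\alpha\hat e_\alpha>1-2\sigma.$$
By comparison, we can place under $f_j$ an orthogonal family consisting of $n_j^{\alpha,l}$ copies of $e_\alpha$ for each pair $(\alpha,l)$.

Fix $\alpha$. We now have $mN$ equivalent orthogonal projections $q_{l,i}\le f_{j(l,i)}$, for $1\le l\le m$ and $1\le i\le N$. For each $l$, the index $j(l,i)$ takes the value $j$ exactly $n_j^{\alpha,l}$ times.

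Apply Lemma 4.1 to these projections, for each $\alpha$, with a sufficiently small tolerance. This gives frames $(v_{l,i})$ that are $2\sigma$-copies of $\operatorname{diag}(\lambda_{j(l,i)})$. Taken over all $\alpha$, their ranges are orthogonal and have total trace greater than $1-3\sigma$.

In each frame put
$$w_{l,h}=N^{-1/2}\sum_{i=1}^N\omega^{hi}v_{l,i},$$
where $\omega$ is a primitive $N$th root of unity. For each $h=1,\dots,N$, the row $(w_{1,h},\dots,w_{m,h})$ is a $2\sigma$-copy of the diagonal tuple with entries $\frac1N\sum_i\lambda_{j(l,i)}$. By (4.1), it is a $(2+2\sqrt d)\sigma$-copy of $X$. The ranges of these $N$ rows partition the range of the frame.

Since $\sigma$ can be arbitrarily small and $\delta_0$ does not depend on it, the admissible case is proved.

**Step 4: the purely infinite case.** By separation, the compact convex set $\{\varphi(x):\varphi\text{ a state}\}$ contains a ball about $0$. Let $\delta_0$ be its radius.

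Represent $A$ irreducibly. It contains no nonzero compact operator. By Glimm's lemma [D, 11.2.1], each state is therefore a limit of vector states given by unit vectors orthogonal to any prescribed finite-dimensional subspace. Choose unit vectors $\zeta_1,\dots,\zeta_m$ successively, with $\langle x\zeta_l,\zeta_l\rangle$ close to $\mu_l$, and with $\zeta_l$ orthogonal to $\zeta_i$ and to all $x_k\zeta_i$ for $i<l$. By Kadison's transitivity theorem, $\zeta_l=a_l\zeta_1$ for some $a_l\in A$.

Let $\varphi$ be the pure state given by $\zeta_1$, and let $\mathcal L$ be its left kernel. Then $\ker\varphi=\mathcal L+\mathcal L^*$. Let $(1-e_\nu)$ be an approximate unit of projections for $\mathcal L\cap\mathcal L^*$. Then $\varphi(e_\nu)=1$, and $\|e_\nu be_\nu-\varphi(b)e_\nu\|\to0$ for all $b\in A$. This is the usual excision argument.

For large $\nu$, the row $W=(a_1e_\nu,\dots,a_me_\nu)$ has $W^*W$ close to $1_m\otimes e_\nu$ and $W^*xW$ close to $X\otimes e_\nu$. So $W(W^*W)^{-1/2}$ is the required copy. ∎

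**Corollary 4.4.** In Proposition 4.3, every trace-zero scalar tuple $X$ with $\|X\|<\delta$ has an exact copy.

*Proof.* Let $X$ have size $m$. By Lemma 3.3 there is an $(m+1)$-rigid tuple $\tilde X$ with head $X\oplus0$ and $\|\tilde X\|<\delta$. It has trace zero. Take $J_k=0_m\oplus1$ and $\eta=1$ in Lemma 3.2, and let $\tilde V$ be an $\varepsilon$-copy of $\tilde X$ for the resulting $\varepsilon$. Let $u$ be the unitary that the lemma gives for $\tilde V^*x\tilde V$. The first $m$ entries of $\tilde Vu$ form an exact copy of $X$. ∎

**Corollary 4.5.** Let $A$ be unital and admissible, let $x$ be any trace-zero tuple, and let $\gamma>0$. There is a projection $Q$, hollow for $x$, with $\tau(1-Q)<\gamma$ for all $\tau$.

*Proof.* Hollowness depends only on the real span of the $x_k$, and the case $x=0$ is trivial. So we may assume that Proposition 4.3 applies.

By Lemma 3.3, choose a $1$-rigid tuple $X$ with head $0$, size $m>2/\gamma$, and $\|X\|<\delta$. Take $\varepsilon<\gamma/2$ as in Lemma 3.2, for $J_k=1$ and $\eta=1$. Cover all but trace $\varepsilon$ of the unit by orthogonal $\varepsilon$-copies of $X$.

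By Lemma 3.2, the range of each copy is a sum of $m$ equivalent projections, all but one of which are null. Let $Q$ be the sum of these null projections. Then $\tau(1-Q)<\varepsilon+1/m<\gamma$. ∎

## 5. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* As above, we may assume that the $x_k$ are linearly independent and $\|x\|\le1$. Take $\delta$ from Proposition 4.3, a model $X$ with $\|X\|<\delta$, and $N$ from Proposition 3.4.

By Corollary 4.4 there is an exact copy $V$ of $X$, with source $e$ and range $R$. Replacing $v_i$ by $v_iv_1^*$, we may assume $e\le R$. If $R=1$, or if $A$ is purely infinite, Proposition 3.4 applies at once.

Otherwise, note that $\tau(Rx_kR)=\operatorname{Tr}(X_k)\,\tau(e)=0$ for all $\tau$. So the compression of $x$ to $1-R$ has trace zero. By Corollary 4.5 in that corner, there is a hollow projection $Q\le1-R$ such that $s=1-R-Q$ satisfies $2N\hat s<\hat e$. Then $2N[s]\le[e]$.

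The compression of $x$ to $1-Q=R+s$ has trace zero. Proposition 3.4, applied in $(1-Q)A(1-Q)$, shows that $1-Q$ is hollow. Hence $1$ is hollow. ∎

*Proof of Corollary D.* Apply Theorem C to the real and imaginary parts of the $a_j$, obtaining $p_1,\dots,p_N$. Put
$$h=\sum_ll\,p_l,\qquad b_j=\sum_{k\ne l}\frac{p_ka_jp_l}{k-l}.$$
Then $[h,b_j]=a_j$. If $a_j$ is self-adjoint, then $b_j^*=-b_j$, and $z=h-b_j/2$ satisfies $[z,z^*]=a_j$. Finally, $u=\sum_le^{2\pi il/N}p_l$ satisfies
$$\frac1N\sum_lu^la_ju^{-l}=\sum_lp_la_jp_l=0.\qquad∎$$

## 6. Proofs of Theorems B and A

**Lemma 6.1.** Let $A$ be admissible, or purely infinite and simple. Let $a\in A_+$, and let $P\in A\otimes\mathcal K$ be a nonzero projection. In the admissible case, assume $\hat p<\hat P$ for every projection $p\in\operatorname{her}(a)$. Then $a=z^*z$ for some $z\in P(A\otimes\mathcal K)$.

*Proof.* Let $0=q_0\le q_1\le\cdots$ be an approximate unit of projections for $\operatorname{her}(a)$. Choose successively partial isometries $w_n$ with source $q_n-q_{n-1}$ and with mutually orthogonal ranges under $P$.

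In the admissible case this is possible because the unused part of $P$ has trace $\tau(P)-\tau(q_{n-1})>\tau(q_n-q_{n-1})$. In the purely infinite case, leave a nonzero part unused at each step.

We have
$$\Big\|\sum_{k<n\le l}w_na^{1/2}\Big\|^2=\|a^{1/2}(q_l-q_k)a^{1/2}\|.$$
So $z=\sum_nw_na^{1/2}$ converges in norm, and $z^*z=a$. ∎

We use the familiar link between diagonals and sums of projections (see [F], [CFY]):

> **(†)** If $a=z^*z\in A$, $z=Pz$, and $zz^*-P$ is hollow in $P(A\otimes\mathcal K)P$, then $a$ is a finite sum of projections in $A$.

Indeed, let $P=\sum_ip_i$ with $p_izz^*p_i=p_i$. Then each $z^*p_iz$ is a projection, and their sum is $a$. They are dominated by $a$, so they lie in $A$.

*Proof of Theorem B(1).* Suppose $a=\sum_{i=1}^np_i$. Then (i) holds, and (ii) follows from subadditivity of rank.

For (iii), suppose $0$ is not an accumulation point of the spectrum. Then the range projection $R_a$ lies in $A$, and $a$ is invertible in $R_aAR_a$. The column $(p_ia^{-1/2})_i$ is a partial isometry from $R_a$ onto a subprojection of $\bigoplus_ip_i$. The complementary projection has trace $\tau(a)-\operatorname{rk}_\tau(a)$. By faithfulness, this vanishes for every $\tau$ or for none.

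Conversely, let $a\ne0$ satisfy (i)–(iii). Write $\hat a=\hat P_1-\hat P_2$. Since $\hat a>0$, comparison gives a projection $P$ with $\hat P=\hat a$. We find $z=Pz$ with $z^*z=a$ in each of three cases.

- If $0$ is an accumulation point of the spectrum, then $\operatorname{her}(a)$ is not unital. Each projection $p$ in it is thus orthogonal to a nonzero projection in it. So $\tau(p)<\operatorname{rk}_\tau(a)\le\tau(P)$, and Lemma 6.1 applies.
- If (ii) is strict for every $\tau$, Lemma 6.1 applies directly.
- Otherwise $R_a\in A$, and (iii) gives $\hat R_a=\hat a$. Take $P=R_a$ and $z=a^{1/2}$.

In each case $zz^*-P$ has trace zero in the admissible algebra $P(A\otimes\mathcal K)P$. Theorem C and (†) finish the proof. ∎

*Proof of Theorem B(2).* A sum of projections of norm at most one has orthogonal summands, so it is a projection.

Conversely, let $\|a\|>1$. Choose projections $P'\le P$ with $P'$ and $P-P'$ both nonzero. By Lemma 6.1, there is $z=P'z$ with $z^*z=a$. The spectrum of $zz^*-P$ contains both $-1$ and $\|a\|-1>0$. So Theorem C and (†) apply. ∎

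*Proof of Theorem A.* In both parts the conditions are necessary, by subadditivity of rank and linearity of traces. Grouping the projections with equal coefficients shows that at least $r$ distinct coefficients are needed in part 1.

Next we observe that a rank function that is finite on $T$ is bounded. If $\operatorname{rk}_{\tau_n}(a)>4^n$ for all $n\geq1$, then $\tau=\sum_n2^{-n}\tau_n\in T$ satisfies $\operatorname{rk}_\tau(a)\ge2^n$ for all $n$.

*Sufficiency in part 1.* Let $a\ne0$, and let $\hat a\in\mathcal W=\operatorname{span}_{\mathbb R}\{g_1,\dots,g_r\}$, with $g_i\in G$ and $r$ minimal. Then the $g_i$ form a basis of $\mathcal W$. Fix $0<\gamma<\|a\|$ and a nonzero projection $q\in\operatorname{her}((a-\gamma)_+)$. Then $a\ge\gamma q$.

By (2.1) and comparison, every projection is an orthogonal sum of projections subequivalent to $q$. So each $g_i$ is the trace function of a self-adjoint element of $qAq$. This gives a linear map $\theta:\mathcal W\to(qAq)_{sa}$ with $\widehat{\theta(f)}=f$.

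We claim that there are $f_1,\dots,f_r\in\mathcal W$, arbitrarily close to $\hat a/r$ and with sum $\hat a$, each of which is a positive real multiple of an element of $G$. Take a basis $(b_i)$ of $\mathcal W$ with sum $\hat a$. For small $t>0$, the vectors $(1-t)\hat a/r+tb_i$ also form a basis with sum $\hat a$. Approximate them by vectors $f_i'$ in the rational span of $g_1,\dots,g_r$. Then $\hat a=\sum_ic_if_i'$ with each $c_i$ close to $1$, and $f_i=c_if_i'$ proves the claim.

Choose the $f_i$ so that $\|\theta(f_i-\hat a/r)\|\le\gamma/(2r)$, and put
$$a_i=a/r+\theta(f_i-\hat a/r).$$
Then
$$\sum_ia_i=a,\qquad\hat a_i=f_i,\qquad\frac a{2r}\le a_i\le\frac{3a}{2r}.$$
Thus $a_i$ has the same bounded rank function as $a$, and $\min_Tf_i>0$. So there is $\lambda_i>0$ with $\lambda_if_i\in G$ and $\lambda_if_i(\tau)>\operatorname{rk}_\tau(a_i)$ for all $\tau$. By Theorem B, $\lambda_ia_i$ is a finite sum of projections. Hence $a$ is a positive combination of projections with coefficients among $\lambda_1^{-1},\dots,\lambda_r^{-1}$.

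*Sufficiency in part 2.* The hypotheses pass to real and imaginary parts, so let $a=a_+-a_-$ be self-adjoint. The rank function of $a_-$ is bounded. So for large $n$, Lemma 6.1 gives $a_-=z^*z$ with $zz^*\in M_n(p_0Ap_0)$.

Let $k\in p_0Ap_0$ be the sum of the diagonal entries of $zz^*$, so that $\hat k=\hat a_-$. Put $c=\|k\|p_0-k\ge0$. The positive elements $a_-+c$ and $a_++c$ have finite rank for every $\tau$. Their trace functions are $\|k\|\hat p_0$ and $\hat a+\|k\|\hat p_0$. By part 1, both are positive combinations of projections, and $a$ is their difference. ∎

## 7. Limits of the results

1. The condition on $\hat a$ in Theorem A cannot be omitted, by [KNZ1, Proposition 5.1].
2. Real rank zero cannot be omitted from Theorem A. Let $\mathcal Z$ be the Jiang–Su algebra. In $M_2(\mathcal Z)$ every nonzero projection has trace at least $1/2$, so positive combinations of projections satisfy $\|a\|\le2\tau(a)$. Some positive elements violate this inequality, although all of them meet both conditions of Theorem A(1).
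3. Theorem C fails for elementary algebras, as the three Pauli matrices in $M_2$ show.
4. The number $N$ of projections in Theorem C has no uniform bound, even for $d=1$. If $x\ge-1$ has zero diagonal with respect to $N$ projections, the pinching inequality gives $x+1\le N$. In the CAR algebra, $x=2^np-1$ with $\tau(p)=2^{-n}$ therefore needs $N\ge2^n$.

## References

- [B] B. Burgstaller, *Self-commutators and sharp factor norms in the Jiang–Su algebra*, arXiv:2612.07275.
- [BP] L. G. Brown and G. K. Pedersen, *C\*-algebras of real rank zero*, J. Funct. Anal. 99 (1991), 131–149.
- [CFY] X. Cao, J. Fang and Z. Yao, *On finite sums of projections and Dixmier's averaging theorem for type II$_1$ factors*, arXiv:2012.00440.
- [CM] L. Cui and M. Ma, *Single commutators in C\*-algebras*, arXiv:2609.14585.
- [D] J. Dixmier, *C\*-algebras*, North-Holland, 1977.
- [F] P. A. Fillmore, *On sums of projections*, J. Funct. Anal. 4 (1969), 146–152.
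- [Go] K. R. Goodearl, *Partially Ordered Abelian Groups with Interpolation*, Amer. Math. Soc., 1986.
- [KNZ1] V. Kaftal, P. W. Ng and S. Zhang, *Commutators and linear spans of projections in certain finite C\*-algebras*, arXiv:1208.1949.
- [KNZ2] V. Kaftal, P. W. Ng and S. Zhang, *Finite sums of projections in purely infinite simple C\*-algebras with torsion $K_0$*, arXiv:1201.4837.
- [KNZ3] V. Kaftal, P. W. Ng and S. Zhang, *Positive combinations of projections in von Neumann algebras and purely infinite simple C\*-algebras*, arXiv:1201.4844.
- [NR] P. W. Ng and L. Robert, *Sums of commutators in pure C\*-algebras*, Münster J. Math. 9 (2016), 121–154; arXiv:1504.00046.
- [WFY] S. Wen, J. Fang and Z. Yao, *On Dixmier's averaging theorem for operators in type II$_1$ factors*, arXiv:2303.10602.
- [Z] S. Zhang, *Matricial structure and homotopy type of simple C\*-algebras with real rank zero*, J. Operator Theory 26 (1991), 283–312.
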